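\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\RN}{R^{\nabla}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\kk}{\mathfrak{k}}

\begin{document}

\title[Rigidity with abelian normal holonomy]{Rigidity for nonnegatively curved metrics with abelian normal holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 53C20}
\keywords{nonnegative curvature, soul, normal holonomy}

\begin{abstract}
We classify the complete metrics of nonnegative sectional curvature on $N\times\R^2$ for every closed simply connected manifold $N$, extending the classification of Gromoll and Tapp for $N=S^2$. This is one case of a splitting theorem in all codimensions: if a simply connected soul has abelian normal holonomy and exact normal curvature, then a Cheeger deformation turns the metric into a product. We also disprove Tapp's conjecture on the holonomy of connection metrics, and show that a round soul in $S^2\times\R^3$ never has positively curved small distance spheres.
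\end{abstract}
\maketitle

\section{Introduction}

Gromoll and Tapp~\cite{GT} proved that every complete metric of nonnegative sectional curvature on $S^2\times\R^2$ comes from a product $S^2\times\R^2\times\R$ by dividing out an isometric action of $\R$. In~\cite{T2}, Tapp asked how many such metrics there are on $S^2\times\R^3$. He classified the connection metrics, and divided the rest according to the holonomy group $H$ of the normal bundle of the soul. When $H=S^1$, he obtained an infinitesimal rigidity statement at the soul, along with examples that are flexible away from it. Connection metrics on $S^2\times\R^4$ were treated later in~\cite{T3}.

These results concern a two-dimensional soul. For souls of arbitrary dimension, it is known that the metric is a product when $H$ is trivial~\cite{St,Y}. Our main theorem determines the form of the metric on the whole manifold when $H$ is abelian, in every dimension and codimension, provided that the characteristic classes of the holonomy bundle vanish. If $H$ is connected and abelian with Lie algebra $\h$, the normal curvature $\RN$ is a closed $\h$-valued $2$-form on the soul.

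\begin{theorem}\label{T:main}
Let $M$ be a complete open manifold of nonnegative curvature whose soul $\Sigma$ is simply connected and has codimension $k$. Suppose that $H$ is abelian, of dimension $l$, and that $\RN$ is exact. Then there are
\begin{itemize}
\item commuting Killing fields $K_1,\dots,K_l$ of $\Sigma$,
\item a metric $g_F$ on $\R^k$ with commuting linear Killing fields $U_1,\dots,U_l$,
\end{itemize}
such that $M$ is isometric to $\Sigma\times\R^k$ with the metric whose value on a covector $(\xi,\eta)$ is
\begin{equation}\label{normal}
|\xi|_{\Sigma}^2+|\eta|_{F}^2-2\sum_{a=1}^l\xi(K_a)\,\eta(U_a).
\end{equation}
Moreover:
\begin{enumerate}
\item The Cheeger deformation $(M\times\R^l)/\R^l$ along the fields $K_a+U_a$ is a Riemannian product of nonnegatively curved metrics on $\Sigma$ and $\R^k$.
\item If $l=1$, then $M$ is isometric to a Riemannian quotient
$$((\Sigma,g_0)\times(\R^k,g_f)\times\R)/\R,$$
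where $g_0$ and $g_f$ are complete $\R$-invariant metrics and $\R$ translates the last factor.
\end{enumerate}
\end{theorem}

The group $H$ need not be compact. Exactness means that every parallel plane subbundle of the normal bundle has zero Euler class. Some such hypothesis is needed, since Walschap's metrics on nontrivial plane bundles over $S^2$ can be perturbed away from the soul; see~\cite{Wa} and~\cite[Example 1.4]{T2}. Exactness is automatic when $b_2(\Sigma)=0$. In particular, for $n\geq3$ the theorem applies to every complete nonnegatively curved metric on $S^n\times\R^3$ with $H\neq\SO(3)$. In codimension two it gives a full classification.

\begin{cor}\label{C:two}
Let $N$ be closed and simply connected. Up to isometry, the complete nonnegatively curved metrics on $N\times\R^2$ are precisely the following, where $\Sigma$ ranges over the closed manifolds with $\Sigma\times\R^2$ diffeomorphic to $N\times\R^2$:
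\begin{enumerate}
\item products of complete nonnegatively curved metrics on $\Sigma$ and $\R^2$;
\item quotients of $(\Sigma,g_0)\times(\R^2,dr^2+f(r)^2d\theta^2)\times\R$ by the flow of $K+\partial_\theta+c\,\partial_t$, where $K$ is a Killing field of $g_0$, $c>0$, and
\begin{equation}\label{crit}
R_0(X,Y,Y,X)-\frac{f''}{f}\,w^2+\frac{3\,(\lb\nabla_XK,Y\rb+f'w)^2}{|K|^2+f^2+c^2}\geq0
\end{equation}
for all $x\in\Sigma$, $X,Y\in T_x\Sigma$, $r>0$ and $w\in\R$.
\end{enumerate}
\end{cor}

The main step is to produce Killing fields on the soul. In codimension two the distance tubes have infinite fundamental group, so one could try to start from the Cheeger--Gromoll splitting theorem. In higher codimension they are simply connected. We instead integrate the curvature of suitable planes over all horizontal directions, and recognize the result as Bochner's formula. Part of this argument applies to an arbitrary holonomy group. Following Wilking~\cite{W}, call the set of points joined to a given point by horizontal curves of the Sharafutdinov map a \emph{dual leaf}.

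\begin{theorem}\label{T:dual}
Let $M$ be a complete open manifold of nonnegative curvature with simply connected soul. If some dual leaf is noncompact or has infinite fundamental group, then the soul has a nonzero Killing field.
\end{theorem}

We have no classification when $H$ is nonabelian, but we settle two questions from~\cite{T2} about that case. The first concerns connection metrics, for which the Sharafutdinov fibers are totally geodesic. Conjecture 2.2 of~\cite{T2} predicts that the normal holonomy group of a nonnegatively curved connection metric over an $n$-manifold is isomorphic to a subgroup of $\SO(n)$. This fails even at the level of Lie algebras.

\begin{prop}\label{P:conj}
There is a complete nonnegatively curved connection metric on $S^7\times\R^8$ with normal holonomy group $\SO(8)$.
\end{prop}

The second question, which motivated~\cite{T2}, is whether the distance spheres about a soul in $S^2\times\R^3$ can be positively curved. Brendle and Hung~\cite{BH} recently found positively curved metrics on $S^2\times S^2$, and there are such metrics for which the projection to a factor is a Riemannian submersion~\cite{CGS,LP2}. Nevertheless, a round soul rules this out, whatever the holonomy group.

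\begin{prop}\label{P:round}
If a complete nonnegatively curved metric on $S^2\times\R^3$ has a round soul, then no small distance sphere about the soul has positive curvature.
\end{prop}

\section{Connection metrics}

This section contains the proof of Proposition~\ref{P:conj}. The metric is obtained by Cheeger's construction~\cite{C}. The identity~\eqref{quarter} that makes it a connection metric is a standard feature of $\Spin(7)$, which Li and Petersen use for another purpose in~\cite{LP1}.

\begin{proof}[Proof of Proposition~\ref{P:conj}]
Let $G=\Spin(8)$. Identify its Lie algebra with $\Lambda^2\R^8$ by $(a\wedge b)z=\lb a,z\rb b-\lb b,z\rb a$, and give $G$ the bi-invariant metric for which the $e_i\wedge e_j$ are orthonormal. Let $G$ act on $S^7$ in the usual way, and on $\Delta=\R^8$ by a half-spin representation $\rho$. Then
$$M=(S^7\times\Delta\times G)/G$$
is a complete nonnegatively curved manifold, which we identify with $S^7\times\Delta$. The rays issuing from a point $(x,0)$ are the radial lines $(x,tv)$, and each has Busemann function $|v|$, since $G$ is transitive on the unit sphere of $\Delta$. Thus $S^7\times\{0\}$ is a soul, and the projection to $S^7$ is the Sharafutdinov map.

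For $x\in S^7$, write $\so(8)=\kk_x\oplus\p_x$, where $\kk_x$ is the isotropy algebra and $\p_x=\{x\wedge y:y\perp x\}$. If $y_1,\dots,y_7$ is an orthonormal basis of $x^\perp$, the maps $J_i=2\rho(x\wedge y_i)$ are anticommuting orthogonal complex structures on $\Delta$. In particular $|\rho(x\wedge y_i)|=1$. Since $\so(8)$ is simple, $\rho:\so(8)\to\so(\Delta)$ is therefore an isometry.

Represent a covector at $(x,v)$ by a pair of vectors $(\xi,\eta)$, and define $\mu,\nu\in\so(8)$ by
$$\lb\mu,u\rb=\lb\xi,ux\rb,\qquad\lb\nu,u\rb=\lb\eta,\rho(u)v\rb.$$
Then $\mu=x\wedge\xi\in\p_x$ and $|\nu|=|v\wedge\eta|$. The vectors $v,J_1v,\dots,J_7v$ are orthogonal and have equal length, so the $\p_x$-component of $\nu$ satisfies
\begin{equation}\label{quarter}
|\nu_\p|^2=\frac14\sum_i\lb\eta,J_iv\rb^2=\frac14|v\wedge\eta|^2.
\end{equation}
The squared norm of the covector in $M$ is therefore
\begin{align*}
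|\xi|^2+|\eta|^2+|\mu+\nu|^2
&=2\left|\mu+\tfrac12\nu_\p\right|^2+|\eta|^2+|\nu|^2-\tfrac12|\nu_\p|^2\\
&=2\left|\mu+\tfrac12\nu_\p\right|^2+|\eta|^2+\tfrac78|v\wedge\eta|^2.
\end{align*}
The first term shows that the horizontal lift of $y\in T_xS^7$ is $(y,\frac12\rho(x\wedge y)v)$. The remaining terms give the dual metric of the fiber, which is independent of $x$ and invariant under $\SO(\Delta)$. Horizontal transport is thus an isometry between fibers, so the fibers are totally geodesic.

The normal connection is $d-\frac12\rho(x\wedge dx)$. Since $[x\wedge y,x\wedge z]=y\wedge z$ for $y,z\perp x$, its curvature is
$$\RN(y,z)=-\tfrac34\rho(y\wedge z),$$
and these values span $\rho(\kk_x)$. Parallel transport along $x_t=(\cos t)x+(\sin t)y$ is $\rho(\exp(\frac t2x\wedge y))$. Transporting $\rho(\kk_{x_t})$ back to $x$ gives $\rho(\kk_{x_{t/2}})$. Hence the holonomy algebra contains $\rho(\kk_z)$ for every $z\in S^7$, and these subalgebras span $\so(\Delta)$.
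\end{proof}

\section{Killing fields on the soul}\label{S:killing}

We begin with a formula valid for any Riemannian submersion $\pi:M\to B$. Let $\gamma$ be a unit-speed horizontal geodesic and put $X=\gamma'$. For horizontal $Y$ write $AY=A_XY$, where $A$ is O'Neill's tensor, and let $A^*$ be the adjoint map. For a horizontal field $Y$ and a vertical field $V$ along $\gamma$, write
$$\nabla_XY=\dot Y+AY,\qquad\nabla_XV=\dot V-A^*V,$$
so that $\dot Y$ is horizontal and $\dot V$ is vertical. We identify $Y$ with its projection to $B$. Then $\dot Y$ is its covariant derivative in $B$.

A \emph{holonomy field} is a vertical Jacobi field obtained by varying $\gamma$ through horizontal lifts of $\pi\circ\gamma$. These are the solutions of $\dot J=SJ$, where $S=S_X$ is, up to sign, the shape operator of the fiber. A \emph{dual holonomy field}, in the terminology of Speran\c{c}a~\cite{Sp}, is a solution of $\dot V=-SV$. Equivalently, $\lb V,J\rb$ is constant for every holonomy field $J$. The next lemma is a rearrangement of O'Neill's equations~\cite{O}.

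\begin{lem}\label{L:id}
If $Y$ is horizontal and $V$ is a dual holonomy field along $\gamma$, then
\begin{align*}
R(X,Y+V,Y+V,X)={}&R_B(X,Y,Y,X)-|\dot Y|^2+|\dot Y-A^*V|^2-3|AY-SV|^2\\
&+\frac{d}{dt}\big(2\lb A^*V,Y\rb-\lb SV,V\rb\big).
\end{align*}
\end{lem}

\begin{proof}
Write $\mathcal RZ=R(Z,X)X$. A holonomy field satisfies $\nabla_XJ=SJ-A^*J$. Differentiating again and using the Jacobi equation gives
\begin{equation}\label{jac}
\mathcal RJ=(AA^*-\dot S-S^2)J+(\dot A^*+2A^*S)J.
\end{equation}
Every vertical vector is the value of a holonomy field, so this holds for all vertical $J$. For the dual holonomy field $V$ we have
$$\lb SV,V\rb'=\lb\dot SV,V\rb-2|SV|^2,\qquad(A^*V)^{\cdot}=\dot A^*V-A^*SV.$$
Substituting these in~\eqref{jac}, and using O'Neill's formula for horizontal planes, gives
\begin{align*}
\lb\mathcal RV,V\rb&=|A^*V|^2-3|SV|^2-\lb SV,V\rb',\\
\lb\mathcal RV,Y\rb&=\lb A^*V,Y\rb'-\lb A^*V,\dot Y\rb+3\lb SV,AY\rb,\\
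\lb\mathcal RY,Y\rb&=R_B(X,Y,Y,X)-3|AY|^2.
\end{align*}
Add the first line, twice the second, and the third.
\end{proof}

Now let $M$ be a complete open manifold of nonnegative curvature, with a simply connected soul $\Sigma$ of dimension $n$. We use two known facts. First, the Sharafutdinov map $\pi:M\to\Sigma$ is a smooth Riemannian submersion~\cite{P,W}. Second, by Wilking~\cite{W} (see also~\cite[Section 3]{W2}), there is a diffeomorphism from the normal bundle $\nu(\Sigma)$ to $M$ which carries the bundle projection to $\pi$, and the horizontal geodesics of the normal connection to those of $\pi$.

We identify $M$ with $\nu(\Sigma)$ in this way. Horizontal transport is then linear parallel transport. Tangent vectors to a fiber $\nu_x$ will be regarded as elements of $\nu_x$, but their inner products are always taken in the metric of $M$. The holonomy fields are the parallel sections of $\nu(\Sigma)$ along $\pi\circ\gamma$, and at a point $v\in\nu_x$ we have
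\begin{equation}\label{A}
A_XY=-\tfrac12\RN(X,Y)v.
\end{equation}

Let $\h_x\subset\so(\nu_x)$ be the holonomy algebra at $x$. Define the \emph{moment} $m(V)\in\h_x^*$ of a vertical vector $V$ at $v$ by
$$m(V)(u)=\lb V,uv\rb.$$
If $u$ and $v$ are parallel along a geodesic of $\Sigma$, then $uv$ is a holonomy field. So the moment of a dual holonomy field is parallel. By~\eqref{A},
\begin{equation}\label{Astar}
\lb A^*V,Y\rb=-\tfrac12m(V)(\RN(X,Y)).
\end{equation}
A \emph{character} is a linear form $\lambda$ on $\h$ vanishing on $[\h,\h]$. Since $H$ is connected, $\lambda$ is invariant under $H$. It therefore defines a parallel section of the bundle of the $\h_x^*$, and $\lambda\circ\RN$ is a closed $2$-form on $\Sigma$.

\begin{prop}\label{P:killing}
Let $\lambda$ be a character which is the moment of some vertical vector. Suppose that $\lambda\circ\RN=d\beta$, where the $1$-form $\beta$ is chosen to be coclosed, and let $K$ be the vector field dual to $\beta$. Then $K$ is a Killing field. Moreover, for every vertical vector $V$ with moment $\lambda$ and every horizontal vector $X$ at the same point,
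\begin{equation}\label{SV}
S_XV=-A_XK.
\end{equation}
\end{prop}

\begin{proof}
Write $\nabla K=\mathbf s+\mathbf a$, with $\mathbf s$ symmetric and $\mathbf a$ skew. Then $d\beta(X,Y)=2\lb\mathbf aX,Y\rb$. By~\eqref{Astar}, every $V$ with moment $\lambda$ satisfies $A^*V=-\mathbf aX$.

Fix a vertical vector $V_0$ with moment $\lambda$, and regard it as a covector $\lb V_0,\cdot\rb\in T^*\nu_x=\nu_x\times\nu_x^*$. Under this identification, dual holonomy fields are given by linear parallel transport. The closure $\mathcal O$ of the set of all parallel translates of $V_0$ is a compact fiber bundle over $\Sigma$, whose fiber is an orbit of the compact group $\overline H\subset\SO(k)$. Every element of $\mathcal O$ has moment $\lambda$.

Let $\mathcal E$ be the set of pairs $(X,V)$, where $X$ is a unit tangent vector of $\Sigma$ and $V\in\mathcal O$ lies over the same point. Following the geodesic of $X$ and transporting $V$ defines a flow on $\mathcal E$. This flow preserves the probability measure built from the Liouville measure and the $\overline H$-invariant measure on the fibers of $\mathcal O$.

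Apply Lemma~\ref{L:id} along each flow line with $Y=-K$. Then
$$\dot Y=-(\mathbf s+\mathbf a)X,\qquad\dot Y-A^*V=-\mathbf sX.$$
The last term in the lemma is the derivative along the flow of a smooth function on $\mathcal E$, so it integrates to zero. Average the first three terms over $X$, and use $|\nabla K|^2=|\mathbf s|^2+|\mathbf a|^2$. With the measure on $\Sigma$ normalized to have mass one, we obtain
\begin{align*}
0&\leq\int_{\mathcal E}R(X,V-K,V-K,X)\\
&=\frac1n\int_\Sigma\big(\mathrm{Ric}(K,K)-|\mathbf a|^2\big)-3\int_{\mathcal E}|A_XK+S_XV|^2.
\end{align*}
Since $\operatorname{div}K=0$, Bochner's formula gives
$$\int_\Sigma\mathrm{Ric}(K,K)=\int_\Sigma\big((\operatorname{div}K)^2-\operatorname{tr}(\nabla K\circ\nabla K)\big)=\int_\Sigma\big(|\mathbf a|^2-|\mathbf s|^2\big).$$
Therefore
$$\frac1n\int_\Sigma|\mathbf s|^2+3\int_{\mathcal E}|A_XK+S_XV|^2\leq0.$$
Both integrands are continuous and both measures have full support. So $\mathbf s=0$, and~\eqref{SV} holds on $\mathcal E$. In particular it holds for $V_0$, which was arbitrary.
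\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dual}]
Let $P\to\Sigma$ be the holonomy bundle, a principal $H$-bundle, where $H$ carries its Lie group topology. The dual leaf through $v$ is $P/H_v$. Let $H'$ be the commutator subgroup of $H$, which is compact and semisimple. Let $H_v^0$ be the identity component of $H_v$, and put $H_1=H'H_v^0$. This is a closed normal subgroup, and $Q=H/H_1$ is a connected abelian group with Lie algebra $\mathfrak q=\h/([\h,\h]+\h_v)$.

The principal $Q$-bundle $P/H_1\to\Sigma$ has a connection whose curvature is the image of $\RN$ in $\mathfrak q$. The periods of this form make up the image of the boundary map $\pi_2(\Sigma)\to\pi_1(Q)\subset\mathfrak q$.

Suppose that the periods span $\mathfrak q$. Then $Q$ is a torus, and $P/H_1$ is compact with finite fundamental group. The fiber of $P/H_v^0\to P/H_1$ is a homogeneous space of $H'$, so it too is compact with finite fundamental group. The same then holds for $P/H_v^0$, and for the dual leaf which it covers.

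Thus, under the hypothesis of the theorem, there are a point $v$ and a nonzero $\lambda\in\mathfrak q^*$ that annihilates all periods. Then $\lambda$ is a character and $\lambda\circ\RN$ is exact. Since $\lambda$ vanishes on $\h_v$, it is the moment of a vertical vector at $v$. Proposition~\ref{P:killing} gives a Killing field $K$. It is nonzero because $\lambda\circ\RN\neq0$, by the Ambrose--Singer theorem.
\end{proof}

\section{Metrics with abelian normal holonomy group}

We keep the notation of Section~\ref{S:killing}. When $H$ is abelian, every moment is a character. Proposition~\ref{P:killing} then applies to all vertical vectors, and so determines the second fundamental forms of the fibers.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Write $\RN=d\alpha$, where $\alpha$ is a coclosed $\h$-valued $1$-form. The metric connection $\nabla-\alpha$ is flat, and $\Sigma$ is simply connected. So we can trivialize $\nu(\Sigma)=\Sigma\times\R^k$ in such a way that $\nabla=d+\alpha$. Elements of $\h$ are $\nabla$-parallel and commute with $\alpha$, so they are constant matrices in this trivialization.

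Choose a basis $u_1,\dots,u_l$ of $\h$ and write $\alpha=\sum\alpha_au_a$. Let $K_a$ be the vector field dual to $\alpha_a$, and let $U_a(v)=u_av$. The horizontal lift of $X$ is $X-\sum\alpha_a(X)U_a$. For a vertical vector $V$, put
$$K_V=\sum_a\lb V,U_a\rb K_a.$$
This is the field that Proposition~\ref{P:killing} associates with the character $m(V)$. So $K_V$ is a Killing field, and
\begin{equation}\label{SVab}
S_XV=-A_XK_V,\qquad A^*V=-\nabla_XK_V.
\end{equation}
Since $\h$ is abelian, the vectors $U_a(v)$ are linearly independent for generic $v$. At such a point each $K_a$ is of the form $K_V$. Hence each $K_a$ is a Killing field.

Let $V$ and $V'$ be vertical vectors at the same point. By~\eqref{SVab},
\begin{equation}\label{sym}
\lb S_XV,V'\rb=-\lb K_V,A^*V'\rb=\lb K_V,\nabla_XK_{V'}\rb=-\lb\nabla_{K_V}K_{V'},X\rb.
\end{equation}
The left side is symmetric in $V$ and $V'$, so $[K_V,K_{V'}]=0$. Therefore the $K_a$ commute.

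Along a dual holonomy field the coefficients $\lb V,U_a\rb$ are constant, and~\eqref{sym} gives
$$\frac{d}{dt}|V|^2=-2\lb S_XV,V\rb=-2\lb K_V,\nabla_XK_V\rb=-\frac{d}{dt}|K_V|^2.$$
For $x\in\Sigma$ and $\eta\in T^*\R^k$, let $|\eta|_x$ be the norm of $\eta$ in the fiber over $x$, and define
$$E_x(\eta)=|\eta|_x^2+\Big|\sum_a\eta(U_a)K_a(x)\Big|^2.$$
We have shown that the derivative of $E$ under parallel transport vanishes in every direction. So $E$ is invariant under parallel transport along every curve. Taking loops, we see that $E_x$ is $H$-invariant. In our trivialization, parallel transport along any curve is $\exp(-\int\alpha)$, which belongs to $H$. It follows that $E_x$ is independent of $x$. It is a positive definite quadratic form on each cotangent space of $\R^k$, so $E(\eta)=|\eta|_F^2$ for an $H$-invariant metric $g_F$.

The squared norm of a covector $(\xi,\eta)$ of $M$ is the sum of its horizontal and vertical parts:
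$$\Big|\xi-\sum_a\eta(U_a)\alpha_a\Big|_\Sigma^2+|\eta|_x^2=|\xi|_\Sigma^2-2\sum_a\xi(K_a)\eta(U_a)+E(\eta).$$
This proves~\eqref{normal}.

We next prove (1). If $Z$ is a Killing field, the quotient of $M\times\R$ by the flow of $Z+c\,\partial_t$ is $M$ with the dual metric
\begin{equation}\label{cheeger}
|\zeta|^2+c^{-2}\zeta(Z)^2,
\end{equation}
because the covector $\zeta$ pulls back to $(\zeta,-\zeta(Z)/c)$. By~\eqref{normal}, the $K_a$ and $U_a$ are commuting Killing fields of $M$. Applying~\eqref{cheeger} to each $K_a+U_a$, with $c=1$, cancels the cross terms and leaves
$$\Big(|\xi|_\Sigma^2+\sum_a\xi(K_a)^2\Big)+\Big(|\eta|_F^2+\sum_a\eta(U_a)^2\Big).$$
This is a product metric. It has nonnegative curvature by O'Neill's formula.

For (2), let $l=1$ and drop the index $a$. We first show that the length $G$ of $U$ in $M$ is bounded. Along a horizontal geodesic on which $U\neq0$, the field $U$ is a holonomy field. By~\eqref{A} and~\eqref{SVab}, $SU$ is a multiple of $U$, so $SU=(G'/G)U$. Equation~\eqref{jac} then gives
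$$0\leq\lb\mathcal RU,U\rb=|A^*U|^2-GG''.$$
Let $3b^2$ be the maximum of the sectional curvature of $\Sigma$. O'Neill's formula gives $|A_XY|\leq b$ for unit vectors $X$ and $Y$. Hence $G''\leq b^2G$, and $\phi=G'/G$ satisfies $\phi'\leq b^2-\phi^2$ on all of $\R$. This forces $|\phi|\leq b$, since otherwise $\phi$ would blow up in finite time in one of the two directions.

Choose $x_0\in\Sigma$ with $d\alpha\neq0$ at $x_0$. Since $A_XY=-\frac12d\alpha(X,Y)U$, the bound on $A$ shows that $G$ is bounded on the fiber over $x_0$. Every point of $M$ is joined to this fiber by a horizontal geodesic of length at most $\operatorname{diam}\Sigma$. Therefore $G\leq C$ on $M$ for some constant $C$.

The fiber over $x$ has dual metric $|\eta|_F^2-|K(x)|^2\eta(U)^2$. Inverting it gives
$$G^{-2}=|U|_F^{-2}-|K(x)|^2$$
wherever $U\neq0$. Thus $|U|_F^{-2}\geq\max|K|^2+C^{-2}$. Define $c>0$ by $c^{-2}=\max|K|^2+\frac12C^{-2}$. Then both of the forms
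$$|\xi|_0^2=|\xi|_\Sigma^2-c^2\xi(K)^2,\qquad|\eta|_f^2=|\eta|_F^2-c^{-2}\eta(U)^2$$
are positive definite. They are dual to a $K$-invariant metric $g_0$ and a $U$-invariant metric $g_f$. The metric $g_f$ is at least as large as the metric of any fiber, so it is complete. Finally, apply~\eqref{cheeger} to the product of $g_0$ and $g_f$ with $Z=U-c^2K$. The result is~\eqref{normal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:two}]
A soul of $M=N\times\R^2$ is homotopy equivalent to $N$. So it is simply connected and has codimension two, and $H\subset\SO(2)$. Its normal Euler class lies in the image of $H_c^2(M)\to H^2(M)$, and this map vanishes for $N\times\R^2$. Hence $\RN$ is exact and Theorem~\ref{T:main} applies.

If $H$ is trivial, then~\eqref{normal} is a product. Otherwise we may take $U=\partial_\theta$. Then $g_f$ is a complete rotationally symmetric metric, and $M$ is a quotient of the stated form.

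It remains to decide when such a quotient has nonnegative curvature. Put $Z=K+\partial_\theta+c\,\partial_t$. Every vector tangent to $\Sigma\times\R^2$ becomes orthogonal to $Z$ after adding a unique multiple of $\partial_t$. Consider two such horizontal vectors $\mathbf X$ and $\mathbf Y$. Let $X$ and $Y$ be their components in $T\Sigma$, and let $w$ be the oriented area spanned by their components in $T\R^2$. The triple $(X,Y,w)$ is arbitrary, and
$$\lb\nabla_{\mathbf X}Z,\mathbf Y\rb=\lb\nabla_XK,Y\rb+f'w.$$
O'Neill's formula adds $3\lb\nabla_{\mathbf X}Z,\mathbf Y\rb^2/|Z|^2$ to the curvature of the product. The sum is the left side of~\eqref{crit}. The points with $r=0$ are covered by continuity.
\end{proof}

\section{Rigidity with a round soul}

For $H=\SO(3)$ there are no nonzero characters. Along a closed geodesic, however, the axis of the holonomy can take their place. A parity argument selects the geodesic.

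\begin{proof}[Proof of Proposition~\ref{P:round}]
Scale the metric so that $\Sigma$ is the unit sphere, and orient it. Let $F=\RN(e_1,e_2)$ for an oriented orthonormal basis $e_1,e_2$. This is a section of $\so(\nu(\Sigma))$.

Fix $x\in\Sigma$. Since $S^2\times\R^3$ and $\Sigma$ are spin, so is $\nu(\Sigma)$. For a unit vector $X\in T_x\Sigma$, the holonomy around the great circle $\gamma_X$ therefore lifts to a unit quaternion $h(X)\in\Spin(\nu_x)$. It depends continuously on $X$, and $h(-X)=h(X)^{-1}$. If $u\in\so(\nu_x)$ is fixed by this holonomy, extend it to a parallel field along $\gamma_X$ and put
$$D(X,u)=\int_0^{2\pi}\lb F,u\rb\,dt.$$
This is linear in $u$, and $D(-X,u)=D(X,u)$.

We claim that $D(X,u)=0$ for some $X$ and some fixed $u\neq0$. If $h(X)=\pm1$ for some $X$, then every $u$ is fixed, and the claim follows by linearity. Otherwise the imaginary part $u(X)$ of $h(X)$ is nonzero and fixed, and $u(-X)=-u(X)$. The continuous function $D(X,u(X))$ is then odd on the unit circle of $T_x\Sigma$, so it has a zero. This proves the claim.

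Let $S_r$ be a distance sphere of radius less than the normal injectivity radius, identified with a sphere bundle by the exponential map. By Perelman's theorem~\cite{P}, $\pi:S_r\to\Sigma$ is a Riemannian submersion whose horizontal transport is normal parallel transport. So Lemma~\ref{L:id} and equation~\eqref{Astar} apply to it, with moments taken in $\so(\nu_x)^*$.

At a point $v$ of the fiber that is perpendicular to the axis of $u$, the form $\lb u,\cdot\rb$ vanishes on the isotropy algebra. It is therefore the moment of a nonzero vertical vector at $v$. Extend this vector to a dual holonomy field $V$ along the horizontal lift of $\gamma_X$. The values of $V$ stay in a compact set of nonzero vectors.

Let $e$ be the positively oriented unit normal field of $\gamma_X$. By~\eqref{Astar}, $A^*V=-\frac12\lb F,u\rb e$. The function $\lb F,u\rb$ is $2\pi$-periodic and has mean zero. So there is a $2\pi$-periodic function $y$ of mean zero with $y'=-\frac12\lb F,u\rb$. For $Y=ye$ we have $\dot Y=A^*V$, and Lemma~\ref{L:id} gives
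$$R_{S_r}(X,Y+V,Y+V,X)\leq y^2-(y')^2+\psi',$$
where $\psi$ is bounded. By Wirtinger's inequality, the long-time average of the right side is at most zero. If $S_r$ were positively curved, the left side would be bounded below by a positive constant, because $|X\wedge(Y+V)|\geq|V|$. This is a contradiction.
\end{proof}

\end{document}
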